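\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title{Full VC-dimension in distance graphs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the distance graph on $\F^t$, with $q$ odd, and for a vertex set $U$ let $\cH(U)$ be the family of indicator functions of neighborhoods in $G[U]$. The VC-dimension of $\cH(U)$ is at most $t+1$. For every $t\ge 3$, it has been an open problem whether some exponent $\alpha<t$ has the property that $|U|\ge Cq^{\alpha}$ forces equality. We show that $\alpha=t-\frac1{16}$ works for all $t\ge3$. For $t\ge 10$ we determine the threshold up to a constant factor: $Cq^{t-1}$ points suffice, and $q^{t-1}$ points do not. We also show that the threshold for full VC-dimension in the dot-product graph has order $q^{t-1}$ for all $t\ge3$.
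\end{abstract}

\section{Introduction}
This paper determines the VC-dimension of the family of spheres of a fixed radius centered in a large subset of $\F^t$. We first recall the two notions involved.

\begin{definition}
A family $\cH$ of $\{0,1\}$-valued functions on a set $U$ shatters $X\subset U$ if every function from $X$ to $\{0,1\}$ extends to a member of $\cH$.
\end{definition}

\begin{definition}
The VC-dimension of $\cH$ is the largest size of a set that $\cH$ shatters.
\end{definition}

Given a graph and a vertex set $U$, write $\cH(U)=\{h_v\colon v\in U\}$, where $h_v\colon U\to\{0,1\}$ is the indicator function of the neighbors of $v$. Let $q$ be an odd prime power, let $r\in\F^\times$, and put $\|x\|=x\cdot x=x_1^2+\cdots+x_t^2$. The \emph{distance graph} has vertex set $\F^t$, with $x\sim y$ when $\|x-y\|=r$. A shattered set in this graph is affinely independent (Lemma \ref{lift}), so the VC-dimension of $\cH(U)$ never exceeds $t+1$.

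\begin{question}\label{qs}
Is there an exponent $\alpha<t$ such that $\cH(U)$ has VC-dimension $t+1$ whenever $|U|\ge Cq^{\alpha}$? If so, what is the smallest one?
\end{question}

For $t=2$, Fitzpatrick, Iosevich, McDonald, and Wyman \cite{FIMW} obtained the exponent $15/8$, and Pham \cite{Pham} lowered it to $13/7$. For $t\ge3$, the first part of Question \ref{qs} is stated as an open problem by Ascoli et al.\ \cite[Section 3]{A2}. The same authors \cite{A1} showed that the VC-dimension is at least $t$ once $|U|\ge Cq^{t-1/(t-1)}$, with the better exponent $7/3$ when $t=3$. Pham, Senger, Tait, and Thu-Huyen \cite{PSTT} placed these problems in the setting of pseudo-random graphs and gave conditions for VC-dimension at least $2$ and at least $3$. The strongest result so far is due to McDonald Bakas, Diallo, and McDonald \cite{MDM}. They proved that $|U|\ge Cq^{t-1}$ forces VC-dimension at least $t$ for $t\ge3$, and they left the value $t+1$ open.

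Our first theorem answers the first part of Question \ref{qs} in all the remaining dimensions.

\begin{theorem}\label{thm1}
For every $t\ge3$ there is a constant $C=C(t)$ with the following property. If $U\subset\F^t$ is a vertex set in the distance graph and $|U|\ge Cq^{t-\frac1{16}}$, then the VC-dimension of $\cH(U)$ is $t+1$.
\end{theorem}

Our main theorem answers the second part from dimension ten on, by a different method.

\begin{theorem}\label{thm2}
For every $t\ge10$ there is a constant $C=C(t)$ with the following property. If $U\subset\F^t$ is a vertex set in the distance graph and
\[|U|\ge Cq^{t-1},\]
then the VC-dimension of $\cH(U)$ is $t+1$.
\end{theorem}

Theorem \ref{thm2} is sharp apart from the value of $C$, since a hyperplane has $q^{t-1}$ points and contains no $t+1$ affinely independent ones. Neither theorem can follow from the spectral gap alone. Indeed, the dot-product graph below has asymptotically the same order and degree as the distance graph and obeys the same eigenvalue bound, yet its VC-dimension is only $t$.

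The step from $t$ to $t+1$ is difficult because of rigidity. Suppose that $x_1,\dots,x_{t+1}$ are neighbors of $y$. In general, any $t$ of them have only one other common neighbor, namely the reflection of $y$ in the hyperplane that they span. All $t+1$ reflections must lie in $U$, so a typical star centered at $y$ is not shattered.

For Theorem \ref{thm1}, we reduce to three dimensions and count these rigid configurations with an expanding Cayley graph. For Theorem \ref{thm2}, we use the one case in which rigidity fails. If the hyperplane is $y+u^\perp$ with $\|u\|=0$, then the whole line $y+\F u$ consists of common neighbors. We show that it is enough to put four facets of the simplex in this special position. The configuration can then be built one vertex at a time, even when $U$ has density $C/q$.

\subsection{Applications}
Combining Theorem \ref{thm2} with an example from \cite{MDM} shows that the guaranteed VC-dimension rises by at least two within a constant factor of $q^{t-1}$.

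\begin{corollary}\label{app1}
Let $t\ge10$. In the distance graph, some set of $(1+o(1))q^{t-1}$ vertices has VC-dimension at most $t-1$, while every set of at least $Cq^{t-1}$ vertices has VC-dimension $t+1$.
\end{corollary}

One of our intermediate results also applies to the \emph{dot-product graph} on $\F^t$, in which $x\sim y$ when $x\cdot y=r$. For $t=3$, Iosevich, McDonald, and Sun \cite{IMS} obtained VC-dimension $3$ with the exponent $11/4$. This was lowered to $5/2$ in \cite{PSTT}, and the exponent $t-1/(t-1)$ was obtained for all $t\ge3$ in \cite{A2}.

\begin{theorem}\label{app2}
For every $t\ge3$ there is a constant $C=C(t)$ such that, in the dot-product graph, $\cH(U)$ has VC-dimension $t$ whenever $|U|\ge Cq^{t-1}$. Some set of size $q^{t-1}$ has VC-dimension less than $t$.
\end{theorem}

It was suggested in \cite{PSTT} that $5/2$ could be the best exponent for $t=3$. Theorem \ref{app2} shows that the best exponent is $2$. There is no rigidity in this problem, and the proof is close in spirit to the star counting of \cite{A2,MDM}.

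\subsection{Open questions}
We have not found the optimal exponent in Question \ref{qs} for $3\le t\le9$. It lies between $t-1$ and $t-\frac1{16}$, and we do not expect the upper bound to be the truth. The proof of Theorem \ref{thm2} needs a totally isotropic subspace of dimension four whose orthogonal complement has rank at least two, so it does not extend directly to these dimensions. We also obtain nothing new in the plane, where $13/7$ remains the best exponent known to us.

\subsection{Structure}
Section \ref{tools} contains the preliminary lemmas. In Section \ref{configurations} we pass to a problem about points and hyperplanes and treat two basic cases of it. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{proof1} and \ref{proof2}, and the applications in Section \ref{applications}.

All dimensions are fixed, and asymptotic notation refers to a sequence of instances with $q\to\infty$. Conclusions are asserted for all but finitely many terms of the sequence. To prove a theorem with hypothesis $|U|\ge Cq^\alpha$, where $\alpha<t$, it suffices to treat sequences with $|U|/q^\alpha\to\infty$. We write $f\ll g$ or $g\gg f$ for $f=O(g)$, and ``whp'' for ``with probability $1-o(1)$''. Random choices are uniform unless another distribution is described.

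\section{Tools}\label{tools}
The results in this section are standard. An $(N,D,\lambda)$-graph is a $D$-regular graph on $N$ vertices in which all eigenvalues but the first have absolute value at most $\lambda$. We begin with the expander mixing lemma, see \cite{KS}.

\begin{lemma}\label{mixing}
In an $(N,D,\lambda)$-graph, the number of adjacent pairs in $A\times B$ differs from $D|A||B|/N$ by at most $\lambda\sqrt{|A||B|}$.
\end{lemma}

The distance graph has $D=(1+o(1))q^{t-1}$ and $\lambda\le2q^{(t-1)/2}$, see \cite{IR}. As in \cite{PSTT}, this controls the degrees inside $U$.

\begin{lemma}\label{degree}
Let $t\ge3$ and $|U|=\delta q^t$ with $\delta q\to\infty$. In the distance graph, all but $o(|U|)$ vertices of $U$ have $\gg\delta q^{t-1}$ neighbors in $U$.
\end{lemma}
\begin{proof}
Let $A$ be the set of vertices with fewer than $\delta D/2$ neighbors in $U$. Lemma \ref{mixing} gives $\delta D|A|/2\le\lambda\sqrt{|A||U|}$, so $|A|\ll|U|/(\delta^2q^{t-1})=o(|U|)$.
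\end{proof}

For a vector space $V$ over $\F$, let $\PP V$ be its projective space. The points of $\PP V^*$ are the hyperplanes of $V$. Dimension always means vector space dimension, and we often use the same letter for a nonzero vector and the point that it spans. The \emph{density} of $A$ in a finite set $Z$ is $|A\cap Z|/|Z|$. The next two lemmas are second moment estimates; for incidence bounds of this kind see \cite{Alon}.

\begin{lemma}\label{sampling}
Let $A$ have density $\alpha>0$ in $\PP V$, and let $R$ be a random subspace of dimension $s\ge1$. The density of $A$ in $\PP R$ has mean $\alpha$ and variance at most $\alpha q^{1-s}$. In particular:
\begin{enumerate}
\item If $\alpha q^{s-1}\to\infty$, then this density is whp $(1+o(1))\alpha$.
\item There are $O(q/\alpha)$ hyperplanes in which $A$ has density less than $\alpha/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=|\PP V|$ and $N'=|\PP R|\ge q^{s-1}$. A given point lies in $\PP R$ with probability $N'/N$, and two given points do so with probability $N'(N'-1)/(N(N-1))\le(N'/N)^2$. Hence the variance of $|A\cap\PP R|$ is at most its mean $\alpha N'$. The rest follows from Chebyshev's inequality.
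\end{proof}

\begin{lemma}\label{cosets}
Let $A$ have density $\alpha>0$ in $V$. Let $R$ be a subspace drawn from a distribution under which each nonzero linear functional vanishes on $R$ with probability at most $\rho$. Let $Z=Z(R)$ be a nonempty union of cosets of $R$, and let $v\in V$ be random and independent of $R$. Then $A$ has density less than $\alpha/2$ in $v+Z$ with probability at most $4\rho/\alpha$.
\end{lemma}
\begin{proof}
Fix a nontrivial additive character $\psi$ and write $1_A(x)=\sum_{\xi\in V^*}a_\xi\psi(\xi(x))$, so that $a_0=\sum_\xi|a_\xi|^2=\alpha$. The density of $A$ in $v+Z$ is $\sum_\xi a_\xi c_\xi\psi(\xi(v))$, where $c_\xi$ is the average of $\psi\circ\xi$ over $Z$. We have $c_0=1$ and $|c_\xi|\le1$, and $c_\xi=0$ unless $\xi$ vanishes on $R$. The density therefore has mean $\alpha$ and variance at most $\rho\alpha$.
\end{proof}

We use the Schwartz--Zippel bound in the following form.

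\begin{lemma}\label{SZ}
Let $z_1,\dots,z_k$ be chosen independently from subsets of $\F^s$ of density at least $\beta$. A nonzero polynomial of bounded degree vanishes at $(z_1,\dots,z_k)$ with probability $O(1/(\beta q))$.
\end{lemma}
\begin{proof}
Substitute the $z_i$ one at a time. At step $i$, view the current polynomial as a polynomial in the later variables and pick a nonzero coefficient. This coefficient is a polynomial in $z_i$ with $O(q^{s-1})$ zeros, so it vanishes with probability $O(1/(\beta q))$.
\end{proof}

The \emph{quadric} of a quadratic form $Q$ on $V$ is its zero set in $\PP V$. If $Q$ is nondegenerate, a hyperplane is \emph{tangent} when $Q$ is degenerate on it. The tangent hyperplanes are the orthogonal complements of the points of the quadric.

\begin{lemma}\label{quadrics}
Let $Q$ be a quadratic form of rank at least $3$ on a space of dimension $s$.
\begin{enumerate}
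\item The quadric has $(1+o(1))q^{s-2}$ points, and each hyperplane contains $O(q^{s-3})$ of them.
\item If $A$ is a subset of the quadric and $|A|/q^{s-3}\to\infty$, then $s$ points chosen independently from $A$ whp form a basis.
\item If $k$ is at most the rank of $Q$, then $Q$ whp has rank at least $k$ on a random subspace of any given dimension $s'\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the size of the quadric see \cite[Chapter 6]{LN}. A form that vanishes on a hyperplane has rank at most $2$, so the second claim of part 1 follows from Lemma \ref{SZ}. Part 2 follows from part 1. For part 3, apply Lemma \ref{SZ} to the Gram determinant of $k$ random vectors, which is a nonzero polynomial.
\end{proof}

Finally, write $X\approx Y$ if the distributions of $X$ and $Y$ have total variation distance $o(1)$. We will verify this by generating one configuration in two different orders.

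\begin{lemma}\label{compare}
Suppose that $X\in\Omega$ whp and that $\Pr(Y=\omega)\ge(1-o(1))\Pr(X=\omega)$ uniformly for $\omega\in\Omega$. Then $X\approx Y$.
\end{lemma}
\begin{proof}
The hypotheses give $\sum_\omega\min\{\Pr(X=\omega),\Pr(Y=\omega)\}=1-o(1)$.
\end{proof}

\section{Counting configurations}\label{configurations}
All our arguments concern the following configuration of points and hyperplanes. Write $[k]=\{1,\dots,k\}$.

\begin{definition}
A set $\Phi\subset\PP V^*$ splits the points $x_1,\dots,x_k\in\PP V$ if for every nonempty $J\subset[k]$ there is $\varphi\in\Phi$ with $\{j\colon\varphi(x_j)\ne0\}=J$.
\end{definition}

The singletons $J$ show that split points are linearly independent. The link with the distance graph comes from the usual device of subtracting the equations of two spheres. On $V=\F^t\times\F$ define
\[Q(x,x_0)=\|x\|-rx_0^2,\qquad \varphi_z(x,x_0)=\|z\|x_0-2z\cdot x\quad(z\in\F^t).\]
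For $y\in U$, put
\[P_y=\{(x,1)\colon\|x\|=r,\ y+x\in U\}\subset\PP V,\qquad\Phi_y=\{\varphi_z\colon z\ne0,\ y+z\in U\}\subset\PP V^*.\]
The form $Q$ is nondegenerate, and $P_y$ lies on its quadric.

\begin{lemma}\label{lift}
In the distance graph, every set shattered by $\cH(U)$ is affinely independent. If $\Phi_y$ splits $t+1$ points of $P_y$ for some $y\in U$, then $\cH(U)$ has VC-dimension $t+1$.
\end{lemma}
\begin{proof}
If $\|x\|=r$, then $\|x-z\|-r=\varphi_z(x,1)$. Thus $y+x\sim y+z$ exactly when $\varphi_z(x,1)=0$. It follows that a set of neighbors of $y$ in $U$ is shattered if and only if $\Phi_y$ splits the corresponding points of $P_y$. Every shattered set consists of neighbors of some $y\in U$, so both claims follow.
\end{proof}

When $\|z\|\ne0$, the functional $\varphi_z$ is proportional to $x_0-z^*\cdot x$, where $z^*=2z/\|z\|$. The map $z\mapsto z^*$ is an involution, and only $O(q^{t-1})$ vectors have $\|z\|=0$. So if $|U|=\delta q^t$ and $\delta q\to\infty$, then
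\begin{equation}\label{inversion}
A_y:=\{z^*\colon\|z\|\ne0,\ y+z\in U\}\quad\text{satisfies}\quad|\Phi_y|\ge|A_y|=(1-o(1))\delta q^t.
\end{equation}

We first treat the case in which almost all hyperplanes are available. The next two statements are a form of dependent random choice \cite{FS}.

\begin{lemma}\label{span}
Let $0\le k\le s<n=\dim V$, and let $A$ have density $\alpha$ in $\PP V$, where $\alpha q^{s-1}\to\infty$. Let $R$ be a random subspace of dimension $s$, and assume that $k$ points chosen independently from $A\cap\PP R$ are whp linearly independent. Now choose $k$ points independently from $A$, and let $R'$ be a random subspace of dimension $s$ containing them. Then $R'\approx R$.
\end{lemma}
\begin{proof}
Both experiments produce a subspace and $k$ points of $A$ in it. By Lemma \ref{sampling}, the first experiment whp produces linearly independent points in a subspace where $A$ has density $(1+o(1))\alpha$. Up to factors $1+o(1)$, such an outcome has probability
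\[q^{-s(n-s)}(\alpha q^{s-1})^{-k}\qquad\text{and}\qquad(\alpha q^{n-1})^{-k}q^{-(s-k)(n-s)}\]
in the first and second experiment respectively. These are equal, so Lemma \ref{compare} applies.
\end{proof}

\begin{proposition}\label{dense}
Let $n=\dim V\ge3$, and let $P$ have density $\alpha$ in $\PP V$, where $\alpha q^{n-2}\to\infty$. Assume that, for a random hyperplane $R$, whp $n-1$ points chosen independently from $P\cap\PP R$ are linearly independent. Then every $\Phi$ of density $1-o(1)$ in $\PP V^*$ splits $n$ points of $P$.
\end{proposition}
\begin{proof}
Choose $x_1,\dots,x_n$ independently from $P$. Given a nonempty $J\subset[n]$, let $\varphi$ be a random hyperplane through the points $x_i$ with $i\notin J$. By Lemma \ref{span}, the distribution of $\varphi$ is within $o(1)$ of uniform. Hence whp $\varphi\in\Phi$ and, by Lemma \ref{sampling}, $\varphi$ contains $O(|P|/q)$ points of $P$. The points $x_j$ with $j\in J$ are chosen independently of $\varphi$, so whp none of them lies on it. A union bound over $J$ finishes the proof.
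\end{proof}

The second case is that of an arbitrary set of planes when $\dim V=4$. A \emph{tetrahedron} is an ordered quadruple of linearly independent points, and its \emph{faces} are the planes spanned by three of them.

\begin{theorem}\label{tetrahedra}
Let $Q$ be a nondegenerate form on a space of dimension $4$, and let $\delta q^{1/16}\to\infty$. Let $P$ be a set of $\gg\delta q^2$ points of the quadric, and let $\Phi$ be a set of $\gg\delta q^3$ non-tangent planes. Then there are $\gg\delta^8q^8$ tetrahedra with all vertices in $P$ and all faces in $\Phi$.
\end{theorem}

The proof rests on an eigenvalue bound. Let $K$ be $\mathbb F_{q^2}$ or $\F\times\F$, viewed as an algebra over $\F$. Let $z\mapsto\bar z$ be its nontrivial automorphism over $\F$, and put $\Nm(z)=z\bar z$. The group $\Gamma=\PGL_2(K)$ is $\PGL_2(\mathbb F_{q^2})$ or $\PGL_2(\F)^2$, and has order $(1+o(1))q^6$. For a unit $\eta\in K\setminus\F$, let $S_\eta\subset\Gamma$ be the set of classes of the invertible matrices
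\[\begin{pmatrix}a&b\\c\eta&d\end{pmatrix},\qquad a,b,c,d\in\F^\times.\]
Such a matrix is invertible unless $\Nm(ad/(bc)-\eta)=0$, and its class determines $(a:b:c:d)$. So $|S_\eta|=(1+o(1))q^3$. Taking adjugates shows that $S_\eta$ is closed under inverses.

\begin{proposition}\label{cayley}
The Cayley graph of $\Gamma$ with respect to $S_\eta$ is an $(N,D,\lambda)$-graph with $\lambda\ll q^{-1/4}D$.
\end{proposition}
\begin{proof}
We count closed walks of length four and then use eigenvalue multiplicities, following the method of Sarnak and Xue \cite{SX}. Write $S=S_\eta$ and $D=|S|$, and let $\nu(g)$ be the number of pairs $(s,s')\in S^2$ with $ss'=g$. We have
\[\begin{pmatrix}a&b\\c\eta&d\end{pmatrix}\begin{pmatrix}a'&b'\\c'\eta&d'\end{pmatrix}=\begin{pmatrix}k_1+k_2\eta&k_5\\k_6\eta&k_3+k_4\eta\end{pmatrix},\]
where
\[k_1=aa',\quad k_2=bc',\quad k_3=dd',\quad k_4=cb',\quad k_5=ab'+bd',\quad k_6=ca'+dc'.\]
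If $k_5=k_6=0$, then the second factor is the adjugate of the first multiplied on the right by a diagonal matrix over $\F$. This accounts for at most $q-1$ elements $g$, each with $\nu(g)\le D$.

Suppose that $g$ is not diagonal. The off-diagonal entries show that any two products representing $g$ differ by a factor in $\F^\times$. We may therefore scale the two factors so that $a=1$ and their product is one fixed matrix. Since $1,\eta$ is a basis of $K$, this fixes $k_1,\dots,k_6$. All entries are now determined by $b$ and $b'$. Moreover $k_6=k_1k_4/b'+k_2k_3/(k_5-b')$, so
\[k_6b'(k_5-b')=k_1k_4(k_5-b')+k_2k_3b'.\]
This equation in $b'$ is nontrivial, because $k_1k_4\ne0$ and $(k_5,k_6)\ne(0,0)$. Hence $\nu(g)\le2q$. Since $\sum_g\nu(g)=D^2$, we obtain $\sum_g\nu(g)^2\le3qD^2$. The sum of the fourth powers of the eigenvalues is therefore
\begin{equation}\label{trace}
|\Gamma|\sum_g\nu(g)^2\ll qD^4.
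\end{equation}

The eigenvalues are those of the matrices $\pi(S)=\sum_{s\in S}\pi(s)$, each repeated $\dim\pi$ times, as $\pi$ runs over the irreducible unitary representations of $\Gamma$. For odd $q'\ge5$, the irreducible representations of $\PGL_2(\mathbb F_{q'})$ are the trivial one, the quadratic character of the determinant, and representations of dimension at least $q'-1$, see \cite[Section 5.2]{FH}. Let $\mu$ be an eigenvalue of $\pi(S)$ with $\pi$ nontrivial. There are three cases.

First, if $\dim\pi\ge(q-1)^2$, then \eqref{trace} gives $|\mu|\ll q^{-1/4}D$.

Second, suppose that $K=\F\times\F$ and $\pi=\pi_1\otimes\pi_2$, where, say, $\dim\pi_1\ge q-1$ and $\dim\pi_2=1$. The projection of $S$ to the first factor is injective, because $\eta$ is a unit. Thus $\pi(S)$ is the Fourier transform at $\pi_1$ of a function on $\PGL_2(\F)$ that has $D$ nonzero values, all $\pm1$. Plancherel's identity gives $(q-1)\mu^2\le q^3D$, so $|\mu|\ll q^{-1/2}D$.

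Third, suppose that $\pi=\chi\circ\det$ for a character $\chi$ of $K^\times$ of order two. If $\chi$ is nontrivial on $\F^\times$, then $\mu=0$, since $S$ is invariant under multiplication by invertible diagonal matrices over $\F$. Otherwise $\chi=\kappa\circ\Nm$, where $\kappa$ is the quadratic character of $\F$ and $\kappa(0)=0$. In that case
\[\mu=(q-1)^2\sum_{v\in\F^\times}\kappa(\Nm(v-\eta)).\]
The polynomial $\Nm(v-\eta)$ is a monic quadratic with nonzero discriminant, so its character sum over all of $\F$ equals $-1$. Hence $|\mu|\ll q^2\ll D/q$.
\end{proof}

We will cut a tetrahedron into two halves, each made of an edge and the two faces containing it. As for ideal tetrahedra in hyperbolic space, the two halves have the same dihedral angle, which is the parameter $\theta$ below.

\begin{proof}[Proof of Theorem \ref{tetrahedra}]
There are two nondegenerate forms in dimension $4$ up to isometry. So, for one of the two algebras $K$, we may take the space to be that of Hermitian $2\times2$ matrices $X$ over $K$, with $Q=\det$. The group $\Gamma$ acts on its projective space by $X\mapsto gX\bar g^{T}$. The map $v\mapsto v\bar v^{T}$ identifies the projective line over $K$ with the quadric. Under this identification
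\[z\in K\ \text{ corresponds to }\begin{pmatrix}\Nm(z)&z\\\bar z&1\end{pmatrix},\qquad\infty\ \text{ corresponds to }\begin{pmatrix}1&0\\0&0\end{pmatrix},\]
and $\Gamma$ acts by M\"obius transformations. Two points $v,w$ are non-orthogonal exactly when $\det(v,w)$ is a unit. Hence $\Gamma$ acts sharply transitively on ordered triples of pairwise non-orthogonal points. A non-tangent plane meets the quadric in $q+1$ pairwise non-orthogonal points.

The planes through $0$ and $\infty$ are $\Pi_\theta=\{X\colon X_{12}\in\theta\}$, where $\theta$ is a one-dimensional $\F$-subspace of $K$. Such a plane is non-tangent exactly when $\theta$ is spanned by a unit. Write $\Pi$ for the plane with $\theta=\F$, and let $\Theta$ be the set of the other subspaces spanned by units, so that $|\Theta|\in\{q,q-2\}$. For $\theta\in\Theta$, define
\[E_\theta=\{g\in\Gamma\colon g(0),g(\infty)\in P,\ \ g\Pi,g\Pi_\theta\in\Phi\}.\]

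We first bound the average size of $E_\theta$. By Lemma \ref{sampling}, all but $O(q^2/\delta)=o(|\Phi|)$ planes contain $\gg|P|/q$ points of $P$. So there are $\gg\delta q|P|^2$ triples $(x_1,x_2,\varphi)$ in which $x_1,x_2$ are distinct points of $P$ on $\varphi\in\Phi$. Since $\delta q\to\infty$, the Cauchy--Schwarz inequality gives $\gg(\delta q)^2|P|^2\gg\delta^4q^6$ quadruples $(x_1,x_2,\varphi,\varphi')$ in which $\varphi,\varphi'\in\Phi$ are distinct and contain both points. Each quadruple equals $g(0,\infty,\Pi,\Pi_\theta)$ for $q-1$ pairs $(g,\theta)$, one for each choice of $g(1)$ on the conic in $\varphi$. Thus the numbers $e_\theta=|E_\theta|/|\Gamma|$ have average $e\gg\delta^4$.

For each $\theta\in\Theta$ choose $\eta$ with $\theta=\F\eta^{-1}$. By Lemma \ref{mixing}, Proposition \ref{cayley}, and convexity, the number of triples $(\theta,g,s)$ with $s\in S_\eta$ and $g,gs\in E_\theta$ is at least
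\[(1-o(1))q^{10}e^2-O(q^{10-1/4}e)\gg\delta^8q^{10}.\]
Here we used $\delta^4q^{1/4}\to\infty$.

Given such a triple, put $x_1=g(0)$, $x_2=g(\infty)$, $x_3=gs(0)$, and $x_4=gs(\infty)$. These points lie in $P$. The points $s(0)=b/d$ and $s^{-1}(0)=-b/a$ lie in $\F^\times$, and the points $s(\infty)=a/(c\eta)$ and $s^{-1}(\infty)=-d/(c\eta)$ lie in $\theta\setminus\{0\}$. Therefore $x_1,\dots,x_4$ are linearly independent, and
\[x_1,x_2,x_3\in g\Pi,\qquad x_1,x_2,x_4\in g\Pi_\theta,\qquad x_1,x_3,x_4\in gs\Pi,\qquad x_2,x_3,x_4\in gs\Pi_\theta.\]
So all four faces belong to $\Phi$. A given tetrahedron leaves at most $q+1$ choices for each of $g(1)$ and $gs(1)$. These determine $g$ and $s$, and $s(\infty)$ determines $\theta$. Each tetrahedron thus arises from $O(q^2)$ triples, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}
Let $|U|=\delta q^t$ with $\delta q^{1/16}\to\infty$. By Lemma \ref{degree} and \eqref{inversion}, some $y\in U$ has $|P_y|\gg\delta q^{t-1}$ and $|\Phi_y|\gg\delta q^t$. By Lemma \ref{lift}, it remains to apply the following statement with $n=t+1$.

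\begin{proposition}\label{general}
Let $Q$ be a nondegenerate form on a space $V$ of dimension $n\ge4$, and let $\delta q^{1/16}\to\infty$. If $P$ is a set of $\gg\delta q^{n-2}$ points of the quadric and $\Phi$ is a set of $\gg\delta q^{n-1}$ hyperplanes, then $\Phi$ splits $n$ points of $P$.
\end{proposition}
\begin{proof}
There are $O(q^{n-2})$ tangent hyperplanes, and we delete them from $\Phi$. We use induction on $n$.

Let $n=4$, and let $\beta\gg\delta$ be the density of $\Phi$. Call a point or a line of $\PP V$ \emph{poor} if $\Phi$ has density less than $\beta/2$ among the planes containing it. By Lemma \ref{sampling} in $V^*$, there are $O(q/\delta)$ poor points and $O(q^3/\delta)$ poor lines. Consider the $\gg\delta^8q^8$ tetrahedra given by Theorem \ref{tetrahedra}. Each of their edges lies in a non-tangent plane, so it contains only two points of the quadric. Hence $O(q^7/\delta)=o(\delta^8q^8)$ of them have a poor vertex or a poor edge. Take a tetrahedron $x_1,\dots,x_4$ with neither.

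Its faces realize the sets $J$ of size one. If $|J|\ge2$, then $\gg\delta q^{|J|-1}$ planes of $\Phi$ contain all $x_i$ with $i\notin J$, and only $O(q^{|J|-2})$ of these contain a further vertex. So $\Phi$ splits $x_1,\dots,x_4$.

Now let $n\ge5$. The inductive step imitates the usual proof of the Sauer--Shelah lemma \cite{Sauer}. By Lemma \ref{sampling}, all but $O(q^2/\delta)=o(|\Phi|)$ hyperplanes contain $\gg\delta q^{n-3}$ points of $P$. Choose such a hyperplane $\varphi_1\in\Phi$, and put $V'=\ker\varphi_1$. The form $Q$ is nondegenerate on $V'$.

Let $\Phi^+$ be the set of $\varphi\in\Phi\setminus\{\varphi_1\}$ such that $\varphi+c\varphi_1\in\Phi$ for some $c\ne0$. Each of the $O(q^{n-2})$ lines through $\varphi_1$ contains at most one point of $\Phi\setminus\Phi^+$ other than $\varphi_1$. So $|\Phi^+|\gg\delta q^{n-1}$. By Lemma \ref{sampling} in $V^*$, all but $O(q/\delta)$ points lie on $\gg\delta q^{n-2}$ members of $\Phi^+$. Only $O(q^{n-3})$ points of $P$ lie in $\PP V'$, so we can choose such a point $x_1\in P\setminus\PP V'$.

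The members of $\Phi^+$ through $x_1$ restrict to distinct hyperplanes of $V'$. By induction, they split some points $x_2,\dots,x_n\in P\cap\PP V'$. This realizes every nonempty $J\subset\{2,\dots,n\}$ by some $\varphi\in\Phi^+$. The corresponding $\varphi+c\varphi_1\in\Phi$ realizes $J\cup\{1\}$, and $\varphi_1$ realizes $\{1\}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}
We outline the construction before carrying it out.

\subsection{Sketch of proof}
Let $m=t-3$, so that we need to split $m+4$ points.

{\bf Step 1:} We choose $y\in U$ and a totally isotropic subspace $T\subset\F^t$ of dimension $4$. The map $z\mapsto\varphi_z$ is linear on $T$, with image $\Lambda$, say. Almost every line through $y$ in $y+T$ meets $U$ again, so $\Phi_y$ contains almost all of $\PP\Lambda$.

{\bf Step 2:} We choose $x_1,\dots,x_m\in P_y$ in the annihilator $L$ of $\Lambda$, and then hyperplanes $\varphi_1,\dots,\varphi_m\in\Phi_y$ dual to them. We show that any $m-3$ of these hyperplanes are nearly independent random variables.

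{\bf Step 3:} The common kernel $M$ of the $\varphi_i$ has dimension $4$. We show that it contains many points of $P_y$.

{\bf Step 4:} For each $\ell\in\Lambda$ and each nonempty $J\subset[m]$, we show that whp $\Phi_y$ contains a combination $\ell+\sum_{j\in J}c_j\varphi_j$ with all $c_j\ne0$.

{\bf Step 5:} We identify $\Lambda$ with $M^*$ and find the last four points in $M$ by Proposition \ref{dense}.

\subsection{Details}
Let $|U|=\delta q^t$ with $\delta q\to\infty$, and put $m=t-3\ge7$. We keep the space $V$ and the form $Q$ from Lemma \ref{lift}, so $\dim V=m+4$.

The form $\|\cdot\|$ has Witt index at least $(t-2)/2\ge4$, so there are subspaces $T\subset\F^t$ of dimension $4$ on which it vanishes. For such a subspace, put
\[\Lambda=\{\varphi_z\colon z\in T\}\subset V^*,\qquad L=T^\perp\times\F\subset V.\]
Since $\varphi_z(x,x_0)=-2z\cdot x$ for $z\in T$, the set $\Lambda$ is a subspace of dimension $4$, and $L$ is its annihilator. We have $\dim L=m$, and the rank of $Q$ on $L$ is $t-7\ge3$. For $\sigma\in\PP L^*$, the \emph{fiber} over $\sigma$ is the set of the $q^4$ points of $\PP V^*$ whose restriction to $L$ is $\sigma$.

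\begin{lemma}\label{choice}
We can choose $y\in U$ and $T$ so that $P=P_y$ and $\Phi=\Phi_y$ have the following properties.
\begin{enumerate}
\item The set $P$ has density $\gg\delta/q$ in both $\PP V$ and $\PP L$.
\item All but a proportion $o(1)$ of the fibers contain at least $\delta q^4/3$ points of $\Phi$.
\item The set $\Phi$ has density $1-o(1)$ in $\PP\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $y$ and $T$ independently at random. We show that each property holds whp. We first check that
\begin{equation}\label{isotropic}
\Pr(\xi\in T^\perp)\ll q^{-2}\qquad\text{for every nonzero }\xi\in\F^t.
\end{equation}
Let $u_1,u_2$ be random linearly independent vectors of $T$. By Witt's theorem, $u_1$ is uniform among the nonzero isotropic vectors, and given $u_1$, the vector $u_2$ is uniform among the isotropic vectors of $u_1^\perp\setminus\F u_1$. By Lemma \ref{quadrics}, we have $\xi\cdot u_1=0$ with probability $O(1/q)$, and $u_1\in\F\xi$ with probability $O(q^{2-t})$. If $u_1\notin\F\xi$, then $\xi^\perp\cap u_1^\perp$ is a hyperplane of $u_1^\perp$. The form has rank $t-2$ on $u_1^\perp$, so in this case $\xi\cdot u_2=0$ with conditional probability $O(1/q)$. This proves \eqref{isotropic}.

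The density of $P$ in $\PP V$ is given by Lemma \ref{degree}. For $\PP L$, consider $Z=\{x\in T^\perp\colon\|x\|=r\}$, which is a union of cosets of $T$. The space $T^\perp/T$ is nondegenerate of dimension $t-8\ge2$, so $|Z|=(1+o(1))q^{t-5}=(1+o(1))q^{m-2}$. By Lemma \ref{cosets} and \eqref{isotropic}, for a random $v\in\F^t$ the set $U$ has density less than $\delta/2$ in $v+Z$ with probability $O(1/(\delta q^2))$. For a random $y\in U$, this probability is therefore $O(1/(\delta q)^2)=o(1)$. Thus whp $|P\cap\PP L|=|U\cap(y+Z)|\gg\delta q^{m-2}$, which gives property 1.

All but a proportion $O(1/q)$ of the points $\sigma\in\PP L^*$ satisfy $\sigma(0,1)\ne0$. Their fibers are the sets $\{x_0-w\cdot x\colon w\in w_0+T\}$, one for each coset $w_0+T$. Such a fiber contains at least $|A_y\cap(w_0+T)|$ points of $\Phi$. By \eqref{inversion}, \eqref{isotropic}, and Lemma \ref{cosets}, for each fixed $y$ the expected proportion of cosets with fewer than $\delta q^4/3$ points of $A_y$ is $o(1)$. Markov's inequality gives property 2.

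Finally, fix $u\ne0$. At most $q^{t-1}=o(|U|)$ points $y\in U$ are the only point of $U$ on the line $y+\F u$. If $u\in T$ and $y$ is not such a point, then $\varphi_u\in\Phi_y$. Averaging over $u$ and using Markov's inequality gives property 3.
\end{proof}

Fix $y$ and $T$ as in Lemma \ref{choice}, and write $P_L=P\cap\PP L$ and $b=\lceil\delta q^4/3\rceil$. Let $\Phi_0\subset\Phi$ consist of exactly $b$ points from each fiber that contains at least $b$ points of $\Phi$. Then
\begin{equation}\label{sizes}
|\Phi_0|=(1+o(1))bq^{m-1},\qquad q^3=o(b),\qquad q^2/\delta=o(b).
\end{equation}
In particular, $\Phi_0$ has density $\gg\delta$ in $\PP V^*$.

We now perform the following experiment. Choose $x_1,\dots,x_m$ independently from $P_L$. If they form a basis of $L$, let $\sigma_i\in\PP L^*$ be the hyperplane of $L$ spanned by the $x_j$ with $j\ne i$. Then, independently for each $i$, choose $\varphi_i$ from the points of $\Phi_0$ in the fiber over $\sigma_i$. We leave $\varphi_i$ undefined if the $x_j$ do not form a basis or if this fiber misses $\Phi_0$.

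\begin{lemma}\label{marginals}
Whp all the $\varphi_i$ are defined. If $J\subset[m]$ and $1\le|J|\le m-3$, then the distribution of $(\varphi_j)_{j\in J}$ is within $o(1)$ in total variation of the uniform distribution on $\Phi_0^J$.
\end{lemma}
\begin{proof}
The first claim follows from the second with $|J|=1$. Put $s=|J|$. We generate $x_1,\dots,x_m$ and $(\varphi_j)_{j\in J}$ in the opposite order. First choose the $\varphi_j$, $j\in J$, independently from $\Phi_0$. Their restrictions to $L$ are independent and uniform on a subset of $\PP L^*$ of density $1-o(1)$. Hence the subspaces
\[L_0=L\cap\bigcap_{i\in J}\ker\varphi_i,\qquad L_j=L\cap\bigcap_{i\in J\setminus\{j\}}\ker\varphi_i\quad(j\in J)\]
are each within $o(1)$ of a random subspace of $L$, of dimension $m-s\ge3$ and $m-s+1$ respectively. The density $\alpha$ of $P_L$ in $\PP L$ satisfies $\alpha q^2\gg\delta q\to\infty$. By Lemmas \ref{sampling} and \ref{quadrics}, whp $Q$ has rank at least $3$ on $L_0$, and
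\[|P\cap\PP L_0|=(1+o(1))|P_L|q^{-s},\qquad|P\cap\PP L_j|=(1+o(1))|P_L|q^{1-s}\quad(j\in J).\]

Next choose $x_i\in P\cap\PP L_0$ for $i\notin J$ and $x_j\in P\cap\PP L_j$ for $j\in J$, all independently. By Lemma \ref{quadrics}, whp the $x_i$ with $i\notin J$ form a basis of $L_0$. Also whp no $x_j$ with $j\in J$ lies in $L_0$. When these events occur, $x_1,\dots,x_m$ is a basis of $L$ and each $\varphi_j$ lies in the fiber over $\sigma_j$. By \eqref{sizes}, each such outcome has probability
\[(1+o(1))\,|\Phi_0|^{-s}|P_L|^{-m}q^{s(m-s)+s(s-1)}=(1+o(1))\,b^{-s}|P_L|^{-m}.\]
In the original experiment it has probability exactly $b^{-s}|P_L|^{-m}$. Now apply Lemma \ref{compare}.
\end{proof}

From now on we condition on all the $\varphi_i$ being defined. This event depends only on $x_1,\dots,x_m$, and conditioning on it changes all probabilities by $o(1)$. Fix vectors representing the $x_i$, and scale $\varphi_i$ so that $\varphi_i(x_i)=1$. Given $x_1,\dots,x_m$, the vectors $\varphi_i$ are independent, and $\varphi_i$ is uniform on a set $B_i$ of $b$ elements of
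\[C_i=\{\varphi\in V^*\colon\varphi(x_i)=1,\ \varphi(x_j)=0\text{ for }j\in[m]\setminus\{i\}\},\]
which is a coset of $\Lambda$. Let $M=\bigcap_{i\le m}\ker\varphi_i$. Then $\dim M=4$ and $V=L\oplus M$.

\begin{lemma}\label{kernel}
Whp $Q$ is nondegenerate on $M$ and $P$ has density $\gg\delta/q$ in $\PP M$.
\end{lemma}
\begin{proof}
Condition on $x_1,\dots,x_m$. The space $M$ is nondegenerate exactly when the Gram determinant of $\varphi_1,\dots,\varphi_m$ for the dual form on $V^*$ is nonzero. This determinant is a polynomial of degree at most $2m$ on $C_1\times\cdots\times C_m$. Every complement of $L$ is the common kernel of some tuple in this product. Some complement is nondegenerate, because a random subspace of dimension $4$ is whp both nondegenerate and complementary to $L$. So the polynomial is nonzero. By Lemma \ref{SZ}, it vanishes with probability $O(q^3/b)=o(1)$.

For the density, put $M_0=V$ and $M_i=M_{i-1}\cap\ker\varphi_i$. Suppose that $\varphi_1,\dots,\varphi_{i-1}$ have been chosen and that $P$ has density $\alpha\gg\delta/q$ in $\PP M_{i-1}$. We claim that the $b$ elements of $B_i$ cut out distinct hyperplanes of $M_{i-1}$. Indeed, they all take the value $1$ at $x_i\in M_{i-1}$, so two that cut out the same hyperplane agree on $M_{i-1}$. They also agree on $L$, and $M_{i-1}+L=V$, so they are equal.

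By Lemma \ref{sampling} and \eqref{sizes}, there are only $O(q^2/\delta)=o(b)$ hyperplanes of $M_{i-1}$ in which $P$ has density less than $\alpha/2$. So whp $P$ has density at least $\alpha/2$ in $\PP M_i$. The lemma follows after $m$ steps.
\end{proof}

The next lemma supplies the patterns on $x_1,\dots,x_m$. Its last case is where we need $m\ge7$.

\begin{lemma}\label{combinations}
Let $\Phi'\subset\Phi_0$ be fixed before the experiment, with $|\Phi'|=(1-o(1))|\Phi_0|$, and let $J\subset[m]$ be nonempty. Whp there are $c_j\in\F^\times$ such that $\sum_{j\in J}c_j\varphi_j\in\Phi'$.
\end{lemma}
\begin{proof}
Put $s=|J|$, and let $W_J$ be the span of the $\varphi_j$ with $j\in J$. The case $s=1$ follows from Lemma \ref{marginals}.

Suppose that $2\le s\le m-3$. A random subspace $R\subset V^*$ of dimension $s$ whp contains $\gg\delta q^{s-1}$ points of $\Phi_0$, while each proper subspace of $R$ has $O(q^{s-2})$ points. So Lemma \ref{span} applies to $\Phi_0$ with $k=s$. Together with Lemma \ref{marginals}, it gives
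\begin{equation}\label{uniform}
W_J\approx R.
\end{equation}
By Lemma \ref{sampling}, whp $\PP W_J$ contains $\gg\delta q^{s-1}$ points of $\Phi'$. Only $O(q^{s-2})$ points of $\PP W_J$ have a zero coefficient, so this case is done.

Suppose now that $s\ge m-2$. Choose $I\subset J$ with $|I|=m-3$, choose $j\in J\setminus I$, and put $W=W_I$. The quotient $V^*/W$ has dimension $7$. Let $A$ be the set of vectors that represent points of $\Phi'$, and let $\beta\gg\delta$ be its density in $V^*$. Call a point of $\PP(V^*/W)$ \emph{poor} if $A$ has density less than $\beta/2$ in a coset of $W$ representing it. This does not depend on the representative, since $A$ is invariant under scaling.

If $W$ were a uniformly random subspace of dimension $m-3$, then Lemma \ref{cosets} with $\rho=q^{3-m}$ would bound the expected number of poor points by
\[O(q^6\cdot q^{3-m}/\delta)=O(q^2/\delta)=o(b).\]
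By Markov's inequality and \eqref{uniform}, our subspace $W$ whp has $o(b)$ poor points.

Condition on everything except $\varphi_j$, which fixes $W$, and put $w=\sum_{i\in J\setminus I}\varphi_i$. We have $w(x_j)=1$, while every element of $W$ vanishes at $x_j$. So $w\notin W$, and two values of $w$ that are proportional modulo $W$ are equal modulo $W$. Their difference then lies in $\Lambda\cap W=\{0\}$. Thus the $b$ choices of $\varphi_j$ give $b$ distinct points of $\PP(V^*/W)$, and whp the chosen point is not poor. In that case $w+W$ contains $\gg\delta q^{m-3}$ vectors of $A$. Only $O(q^{m-4})$ vectors $w+\sum_{i\in I}c_i\varphi_i$ have some $c_i=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Call $\ell\in\Lambda$ \emph{good} if for every nonempty $J\subset[m]$ there are $c_j\in\F^\times$ with
\begin{equation}\label{good}
\ell+\sum_{j\in J}c_j\varphi_j\in\Phi.
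\end{equation}
This property is preserved when $\ell$ is multiplied by a nonzero scalar. By Lemma \ref{combinations} with $\Phi'=\Phi_0$, whp $0$ is good.

Fix $\ell\ne0$, and let $\Phi'$ be the set of $\varphi\in\Phi_0$ such that $\varphi+c\ell\in\Phi_0$ for some $c\ne0$. Each fiber is a union of $q^3$ lines $\{\varphi+c\ell\colon c\in\F\}$, and each such line contains at most one point of $\Phi_0\setminus\Phi'$. Hence $|\Phi_0\setminus\Phi'|\le q^3|\Phi_0|/b=o(|\Phi_0|)$. Applying Lemma \ref{combinations} to $\Phi'$ and dividing by $c$, we see that whp $\ell$ is good. This holds uniformly in $\ell$, since we may take the worst $\ell$ in each instance.

Let $\Psi$ be the set of good points of $\Phi\cap\PP\Lambda$. By Markov's inequality and Lemma \ref{choice}, whp $\Psi$ has density $1-o(1)$ in $\PP\Lambda$. Fix an outcome of the experiment in which this holds, $0$ is good, and the conclusion of Lemma \ref{kernel} holds.

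Since $V=L\oplus M$, restriction identifies $\Lambda$ with $M^*$. We check the hypotheses of Proposition \ref{dense} for $P\cap\PP M$. Its density $\alpha$ satisfies $\alpha q^2\gg\delta q\to\infty$. For a random hyperplane $R$ of $M$, whp $Q$ has rank $3$ on $R$ and $|P\cap\PP R|=(1+o(1))\alpha q^2$. By Lemma \ref{quadrics}, three random points of $P\cap\PP R$ are then whp linearly independent. So $\Psi$ splits some points $x_{m+1},\dots,x_{m+4}\in P\cap\PP M$.

We claim that $\Phi$ splits $x_1,\dots,x_{m+4}$. Let $J\subset[m]$ and $J'\subset\{m+1,\dots,m+4\}$, not both empty. If $J'$ is nonempty, take $\ell\in\Psi$ that realizes $J'$ on the last four points. Otherwise take $\ell=0$. If $J$ is empty, put $\varphi=\ell$, and otherwise let $\varphi$ be given by \eqref{good}. In each case $\varphi\in\Phi$. Since $\ell$ vanishes on $L$ and every $\varphi_j$ vanishes on $M$, we have $\varphi(x_i)\ne0$ exactly when $i\in J\cup J'$. This proves the claim. As $m+4=t+1$, the theorem follows from Lemma \ref{lift}.
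\end{proof}

\section{Proofs of Corollary \ref{app1} and Theorem \ref{app2}}\label{applications}
\begin{proof}[Proof of Corollary \ref{app1}]
The second assertion is Theorem \ref{thm2}. For the first, we follow \cite{MDM} and take $U=\{x\colon\|x\|=r/2\}$, which has $(1+o(1))q^{t-1}$ points. Two points of $U$ are adjacent exactly when they are orthogonal. A shattered set is therefore linearly independent, and it lies in $y^\perp$ for some nonzero $y$. So it has at most $t-1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app2}]
Here we take $V=\F^t$. For $y\in U$, let $P=\{x\in U\colon x\cdot y=r\}$, which maps injectively to $\PP V$. Let $\Phi\subset\PP V^*$ consist of the functionals $x\mapsto x\cdot(z-y)$ with $z\in U\setminus\{y\}$. A point $x\in P$ is adjacent to $z$ exactly when $x\cdot(z-y)=0$. So a subset of $P$ is shattered if and only if $\Phi$ splits it. In particular, every shattered set is linearly independent. This shows that the VC-dimension is at most $t$, and that it is less than $t$ when $U$ is a hyperplane through the origin.

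Now let $|U|=\delta q^t$ with $\delta q\to\infty$, and choose $y\in U$ at random. Apply Lemma \ref{sampling} to $U$ in the projective closure of $\F^t$. The hyperplanes $x\cdot y=rx_0$ are distinct for distinct $y$, so $|P|\gg\delta q^{t-1}$ for all but $O(q/\delta)=o(|U|)$ choices of $y$. For each direction, at most $q^{t-1}=o(|U|)$ points of $U$ are alone on their line in that direction. Hence whp $\Phi$ has density $1-o(1)$. Fix $y$ with both properties.

The density $\alpha$ of $P$ in $\PP V$ satisfies $\alpha\gg\delta$, so $\alpha q^{t-2}\to\infty$. A random hyperplane $R$ whp contains $\gg\delta q^{t-2}$ points of $P$, while each proper subspace of $R$ has $O(q^{t-3})$ points. Thus $t-1$ random points of $P\cap\PP R$ are whp linearly independent. By Proposition \ref{dense}, $\Phi$ splits $t$ points of $P$, and these points are shattered.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, \emph{Eigenvalues, geometric expanders, sorting in rounds, and Ramsey theory}, Combinatorica \textbf{6} (1986), 207--219.

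\bibitem{A1} R. Ascoli, L. Betti, J. Cheigh, A. Iosevich, R. Jeong, X. Liu, B. McDonald, W. Milgrim, S. J. Miller, F. Romero Acosta, and S. Velazquez Iannuzzelli, \emph{VC-dimension and distance chains in $\mathbb F_q^d$}, arXiv:2210.03058.

\bibitem{A2} R. Ascoli, L. Betti, J. Cheigh, A. Iosevich, R. Jeong, X. Liu, B. McDonald, W. Milgrim, S. J. Miller, F. Romero Acosta, and S. Velazquez Iannuzzelli, \emph{VC-dimension of hyperplanes over finite fields}, arXiv:2307.10425.

\bibitem{FIMW} D. Fitzpatrick, A. Iosevich, B. McDonald, and E. Wyman, \emph{The VC-dimension and point configurations in $\mathbb F_q^2$}, arXiv:2108.13231.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{IMS} A. Iosevich, B. McDonald, and M. Sun, \emph{Dot products in $\mathbb F_q^3$ and the Vapnik--Chervonenkis dimension}, Discrete Math. \textbf{346} (2023), no.~1; arXiv:2203.03046.

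\bibitem{IR} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{KS} M. Krivelevich and B. Sudakov, \emph{Pseudo-random graphs}, in More Sets, Graphs and Numbers, Springer, 2006, 199--262.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{MDM} B. McDonald Bakas, M. Diallo, and A. McDonald, \emph{VC-dimension of distance graphs in finite field geometries}, arXiv:2609.32052.

\bibitem{Pham} T. Pham, \emph{Parallelograms and the VC-dimension of the distance sets}, arXiv:2304.09375.

\bibitem{PSTT} T. Pham, S. Senger, M. Tait, and N. Thu-Huyen, \emph{VC-dimension and pseudo-random graphs}, arXiv:2303.07878.

\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

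\bibitem{Sauer} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.
\end{thebibliography}

\end{document}
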